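# Minimax Adjustment for Spatial Confounding at Arbitrary Locations

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how accurately an exposure effect can be estimated in the presence of an unmeasured spatial confounder. The exposure has an unconfounded Gaussian component. Its other component and the confounder are restricted only by bounds on second moments, so they may be non-Gaussian, non-stationary and arbitrarily dependent. For every sample size and every set of locations, we show that the minimax error equals, up to constants free of both, a quantity computable by semidefinite programming. The solution gives an optimal estimator and a finite-sample confidence interval of optimal length. For Matérn-type fields observed with a nugget, we obtain the exact convergence rates. When the fields are rough, random locations are polynomially better than a grid, and small clusters are better still. Finally, on evenly spread locations, least squares adjusted for a data-driven number of principal spline bases attains the optimal rate with all smoothness parameters unknown, up to a power of $\log\log n$ that cannot be avoided.

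## 1 Introduction

A regression of one spatial variable on another is biased when an omitted variable is associated with both (Clayton et al., 1993). Adding a spatial random effect may reduce this bias or increase it, depending on the scales at which the exposure and the confounder vary (Hodges and Reich, 2010; Paciorek, 2010).

Most remedies discard part of the spatial variation and differ in how that part is chosen. Keller and Szpiro (2020) use information criteria, Dupont et al. (2022) use generalized cross-validation, and Guan et al. (2023) work in the spectral domain. Zaccardi et al. (2024) ask what the optimal adjustment is, and propose spike-and-slab priors on principal spline bases. They support the proposal with a bias formula and simulations.

Recent theory has largely settled when consistent estimation is possible. Gilbert et al. (2025) treat exposures with non-spatial variation. Datta and Stein (2025) find the smoothness threshold for a purely spatial Gaussian exposure. The work closest to ours is Huang (2026), who extends that threshold to an operator framework and derives a minimax rate. In that rate theorem, the fields are diagonal in a common basis, the spectra of the exposure and the residual confounder are known, and the first $N$ coefficients are observed.

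An analyst instead has noisy values at scattered locations and does not know the covariances. We give three results for this situation.

1. Theorem 1 identifies the minimax error and an optimal adjustment, up to constants, at any finite set of locations. It requires neither asymptotics nor a common eigenbasis.
2. Theorem 2 evaluates this error for Matérn-type fields and identifies optimal sampling designs.
3. Theorem 3 selects the number of principal spline bases from the data and determines the exact cost of unknown smoothness.

Our use of convex duality follows Donoho (1994) and Juditsky and Nemirovski (2020). Armstrong et al. (2020) apply that approach to a regression coefficient when the nuisance mean lies in a known convex set and the errors are exogenous. Here the nuisance is a cross-covariance between two latent fields. The optimal estimator is then a ratio of bilinear forms, and a different duality argument is needed.

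Section 2 states the model, and Sections 3 to 5 present the three results. Section 6 discusses their limits. All proofs are in the Appendices.

## 2 Preliminaries

Let $Y,X\in\mathbb R^n$ hold the outcome and the exposure at $n$ sites. As in Paciorek (2010), we split the exposure into an unconfounded part $Z$ and a confounded part $G$:
$$Y=\beta X+W+\epsilon,\qquad X=Z+G. \tag{1}$$
Only $X$ and $Y$ are observed. We write $\preceq$ for the positive semidefinite order and $\langle A,B\rangle=\operatorname{tr}(A'B)$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$.

Fix $\tau>0$ and positive semidefinite matrices $K_Z,K_G,K_W$, called *envelopes*, with $K_Z$ invertible and $K_G\preceq\kappa K_Z$. Let $\mathcal P$ contain all laws (1), with $\beta\in\mathbb R$, such that:

- **(A1)** $Z$, $(G,W)$ and $\epsilon$ are independent.
- **(A2)** $Z\sim N(0,\Sigma_Z)$ for some $\Sigma_Z\succeq K_Z$, and $\epsilon\sim N(0,\sigma^2I)$ for some $\sigma\le\tau$.
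- **(A3)** $E[GG']\preceq K_G$ and $E[WW']\preceq K_W$.

Nothing else is assumed about $(G,W)$. Every centered Gaussian pair $(X,W)$ splits in this way, with $G=E[X\mid W]$. For instance, the model of Zaccardi et al. (2024), with correlation $\delta$, belongs to the class with $K_Z=(1-\delta^2)\operatorname{Var}X$, $K_G=\delta^2\operatorname{Var}X$ and $K_W=\operatorname{Var}W$. An intercept and measured covariates can be projected out first, and Theorem 1 then applies to the projected data.

For $\alpha\in(0,1/2)$, the minimax error is
$$R_\alpha=\inf\Big\{t:\ \text{some estimator satisfies }\sup_{\mathcal P}\Pr(|\hat\beta-\beta|>t)\le\alpha\Big\}.$$

## 3 An Optimal Filter for Spatial Confounding

For an $n\times n$ matrix $M$, not necessarily symmetric, consider
$$\hat\beta_M=\frac{X'MY}{X'MX}.$$
This estimator uses $M'X$ as an instrument (compare Woodward et al., 2024). Ordinary, generalized and basis-adjusted least squares all have this form. Put $\Sigma=K_W+\tau^2I$ and
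$$\mathcal M=\{M:\ M\Sigma M'\preceq (M+M')/2\}.$$
The information and the worst-case bias of a filter $M\in\mathcal M$ are measured by
$$J(M)=\operatorname{tr}(MK_Z),\qquad B(M)=\|K_G^{1/2}MK_W^{1/2}\|_*.$$
Define
$$\Delta(M)=\max\Big\{J(M)^{-1/2},\ \frac{B(M)}{J(M)}\Big\},\qquad \Delta^*=\min_{M\in\mathcal M,\ J(M)>0}\Delta(M). \tag{2}$$
We have $\Delta^*\le t$ exactly when some $M\in\mathcal M$ satisfies $J(M)\ge t^{-2}$ and $B(M)\le tJ(M)$. This is a semidefinite feasibility problem, so an optimal filter can be found by bisection.

**Theorem 1.** *For every $n$ and all envelopes as above, the following hold.*

*(a) The minimax error satisfies*
$$\frac{1-2\alpha}{8(1+\kappa)}\,\Delta^*\ \le\ R_\alpha\ \le\ \frac{176(1+\sqrt\kappa)}{\alpha^3}\,\Delta^*.$$
*The upper bound is achieved by $\hat\beta_M$ for any minimizer $M$ in (2).*

*(b) Let $M\in\mathcal M$ have $J(M)>0$, and set $D=X'MX$ and*
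$$w_M=\frac{4}{\alpha D}\Big\{\sqrt D+2\sqrt{\kappa J(M)}+B(M)\Big\}.$$
*Under every law in $\mathcal P$, the interval $\hat\beta_M\pm w_M$ covers $\beta$ with probability at least $1-\alpha$. Also, $w_M\le22(1+\sqrt\kappa)\alpha^{-3}\Delta(M)$ with probability at least $1-\alpha$.*

*(c) There is a Gaussian law in $\mathcal P$, with $X$ independent of $W$, under which every interval with coverage $1-\alpha$ over $\mathcal P$ has length at least $(1-2\alpha)\Delta^*/\{4(1+\kappa)\}$ with probability at least $0.4(1-2\alpha)$.*

The proof is in Appendix A.

**Remark 1.** The theorem uses no geometry, so it covers irregular networks, areal units, spheres and space-time data. In all these settings, no procedure improves on one fixed filter by more than a constant factor in the worst case. This includes Bayesian variable selection and nonlinear learners.

**Remark 2.** Part (c) is in the spirit of Low (1997). A data-driven adjustment cannot guarantee shorter valid intervals even when there happens to be no confounding.

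## 4 Attainable Precision with Matérn Fields

Let the sites $\mathbf s_1,\dots,\mathbf s_n$ be distinct points of $[0,1]^d$. For $\nu>0$, let $K^{(\nu)}$ be the covariance matrix at these sites of a stationary field whose spectral density lies between two fixed positive multiples of $(1+|\omega|^2)^{-\nu-d/2}$. Matérn covariances with any fixed range and variance qualify. Take
$$K_Z=K^{(a)},\qquad K_G=K^{(g)},\qquad K_W=K^{(b)},\qquad g\ge a.$$
Then $\kappa$ can be chosen independently of the sites. We keep $\tau$ fixed and set
$$r=g+b-2a,\qquad p=2b+d-2a,\qquad \rho=\min(r,p/2),\qquad \gamma=\rho+a.$$
Here $r$ describes how fast confounding fades at fine scales, and $p$ how fast information accumulates there. For bivariate Matérn fields, $\rho>0$ is the sufficient condition for consistency of Datta and Stein (2025).

We consider two standard designs.

- A design is *quasi-uniform* if its minimum spacing and its covering radius are both of order $n^{-1/d}$. Grids are an example.
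- A design is *random* if the sites are i.i.d. from a density bounded above and away from zero. Then $R_\alpha$ is computed conditionally on the sites.

The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$ or on the particular sites.

**Theorem 2.** *Suppose that $\rho>0$ and that $n$ is large.*

*(a) For every design, $R_\alpha\gtrsim n^{-\rho/(2\gamma)}$. This order is attained by quasi-uniform designs if $\gamma\ge d/2$. Otherwise it is attained by a grid of clusters of bounded size, with spacing $n^{-1/(2\gamma)}$ inside each cluster.*

*(b) For quasi-uniform designs,*
$$R_\alpha\asymp n^{-\rho/(2\gamma)}+n^{-\rho/d}.$$

*(c) For random designs and any $\eta>0$, with probability at least $1-\eta$ and with constants depending on $\eta$,*
$$R_\alpha\gtrsim n^{-\rho/(2\gamma)}+n^{-\rho/(\gamma+d/2)}.$$
*The reverse inequality also holds if $\gamma\ge d/2$ or $\max(b,g)<1$.*

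The proof is in Appendices B and C. The lower bounds use Gaussian laws in which $X$ is stationary with a known Matérn-type covariance.

**Remark 3.** The term $n^{-\rho/d}$ corresponds to the rate of Huang (2026), whose bias part is called a resolution floor there. With a nugget, it determines the error only when $\gamma\le d/2$. When $\gamma<d/2$, other designs with the same number of sites go below it. For example, let $d=2$, $a=g=1/2$ and $b=3/4$. The minimax error is of order

- $n^{-1/8}$ on a grid,
- $n^{-1/7}$ at random sites,
- $n^{-1/6}$ for the best design.

The gain at random sites comes from close pairs, as in the variance estimator of Robins et al. (2008). The optimal designs resemble the lattices with close pairs studied by Diggle and Lophaven (2006).

**Remark 4.** If $r\le0$ or $p<0$, the same proof shows that $R_\alpha$ stays bounded away from zero for every design. Exponential envelopes have $a=b=g=1/2$ and hence $r=0$, whatever their ranges.

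## 5 Selection of the Principal Spline Bases

The optimal filter depends on the envelopes. We now remove that dependence.

Fix an integer $m>d/2$, and let $|f|_m$ be the thin-plate seminorm of order $m$ on $\mathbb R^d$. Define the matrix $\Omega$ by
$$y'\Omega y=\min\{|f|_m^2:\ f(\mathbf s_i)=y_i\text{ for all }i\}.$$
Order its eigenvectors by increasing eigenvalue, so that the polynomials of degree below $m$ come first. For $m=d=2$ these eigenvectors are the principal spline bases of Zaccardi et al. (2024). Let $\Pi_k$ project onto the orthogonal complement of the first $k$ of them. Least squares adjusted for $k$ bases gives
$$\hat\beta_k=X'\Pi_kY/D_k,\qquad D_k=X'\Pi_kX.$$

Set $\bar k=n/2$ for quasi-uniform designs and $\bar k=n/(\log n)^2$ for random designs. Let $\mathcal K$ contain the powers of two between $\dim\ker\Omega$ and $\bar k$. Let $\hat\tau^2$ be the residual mean square from regressing $Y$ on $X$ alone, and put $L=\log\log n$. Define
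$$I_k=[\hat\beta_k-w_k,\ \hat\beta_k+w_k],\qquad w_k=8\hat\tau\sqrt{L/D_k}.$$
We select the smallest $\hat k\in\mathcal K$ for which the intervals $I_l$, with $l\in\mathcal K$ and $l\ge\hat k$, have a common point. This adapts the rules of Lepski (1991) and Goldenshluger and Nemirovski (1997). It uses no knowledge of $a$, $b$, $g$, $\tau$ or the envelopes.

**Theorem 3.** *Let the design be quasi-uniform or random. In the random case, the statements hold with probability tending to one over the sites.*

*(a) Suppose that $\rho>0$ and $\max(b,g)\le m-d/2$. There is a constant $C$ such that, for large $n$,*
$$\sup_{\mathcal P}\Pr\Big(|\hat\beta_{\hat k}-\beta|>C\big\{(L/n)^{\rho/(2\gamma)}+\bar k^{-\rho/d}\big\}\Big)\le\alpha.$$
*This holds uniformly over compact sets of such $(a,b,g)$.*

*(b) Fix $a$, $b$ and $a\le g_1<g_2\le a+d/2$ with $g_1+b>2a$. There is $c>0$ such that, for large $n$, no estimator satisfies*
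$$\sup_{\mathcal P}\Pr\big(|\hat\beta-\beta|>c\,(L/n)^{\rho/(2\gamma)}\big)\le\alpha$$
*simultaneously for all $g\in[g_1,g_2]$, where $\mathcal P$, $\rho$ and $\gamma$ vary with $g$.*

The proof is in Appendix D. Up to the factor $L^{\rho/(2\gamma)}$, the rule is therefore minimax on quasi-uniform designs for all smoothness values in (a), and on random designs when $\gamma>d/2$. Part (b) shows that this factor is necessary. Its source is the same as in adaptive testing (Spokoiny, 1996).

**Remark 5.** The number of bases that balances the errors is of order $\min\{n^{d/(2\gamma)},\bar k\}$, up to a power of $L$. If $g<a+d/2$, this exceeds the order $n^{d/(2b+d)}$ that is best for predicting $W$. Rice (1986) found a similar need for undersmoothing in partial spline models.

## 6 Discussion

We have characterized the best achievable error under spatial confounding at any finite set of locations. For Matérn-type fields, the results show where to place the sites and how many spline bases to include.

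The effect is assumed linear, and the exposure is assumed to be measured without error. The constants in Theorem 1 come from Markov's inequality and are conservative. Its intervals require envelopes, which act as sensitivity parameters, while Theorem 3 concerns point estimation only.

One case of Theorem 2 has no closed form here: random designs with $\gamma<d/2$ and $\max(b,g)\ge1$. The error is still of order $\Delta^*$, but we have not evaluated it. Aronow and Lopatto (2026) study a related question for variance estimation.

## Appendix A: Derivation of the Finite-Sample Bounds

### A.1 Upper bounds

This subsection also applies when $\tau=0$, and for any $\alpha\in(0,1)$. Write $J=J(M)$, $B=B(M)$ and $S=(M+M')/2$. Then $S\succeq M\Sigma M'\succeq0$, $D=X'SX$ and $J=\operatorname{tr}(SK_Z)$. Moreover,
$$D(\hat\beta_M-\beta)=Z'M(W+\epsilon)+G'M\epsilon+G'MW.$$
Assumptions (A1)–(A3) give
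$$E\big[\{Z'M(W+\epsilon)\}^2\mid Z\big]\le Z'SZ,\qquad E(G'M\epsilon)^2\le E[G'SG]\le\kappa J.$$

By (A3), we can write $G=K_G^{1/2}G_0$ and $W=K_W^{1/2}W_0$, where $G_0$ and $W_0$ have second-moment matrices at most $I$. Take a singular value decomposition $K_G^{1/2}MK_W^{1/2}=\sum_i\lambda_iu_iv_i'$. The Cauchy–Schwarz inequality yields
$$E|G'MW|\le\sum_i\lambda_iE|u_i'G_0\,v_i'W_0|\le B.$$

Put $x=\alpha/4$. By Markov's inequality, each of the following fails with probability at most $x$:
$$|Z'M(W+\epsilon)|\le\sqrt{Z'SZ/x},\quad G'SG\le\kappa J/x,\quad |G'M\epsilon|\le\sqrt{\kappa J/x},\quad |G'MW|\le B/x.$$
Since $\sqrt{Z'SZ}\le\sqrt D+\sqrt{G'SG}$, together they imply $|\hat\beta_M-\beta|\le w_M$. This proves coverage.

Conditionally on $G$, the Gaussian integral gives, for $\lambda>0$,
$$E[e^{-\lambda D}\mid G]\le\det(I+2\lambda\Sigma_Z^{1/2}S\Sigma_Z^{1/2})^{-1/2}\le(2\lambda J)^{-1/2}.$$
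Taking $\lambda=1/(2yJ)$ shows that
$$\Pr(D\le yJ)\le\sqrt{ey}\qquad(y>0). \tag{3}$$
With $y=\alpha^2/e$, we get $w_M\le8e(1+\sqrt\kappa)\alpha^{-3}\Delta(M)$ with probability at least $1-\alpha$. This completes part (b). Applying (b) at level $u/2$ gives
$$\Pr\{|\hat\beta_M-\beta|>176(1+\sqrt\kappa)u^{-3}\Delta(M)\}\le u\qquad(0<u<1), \tag{4}$$
which is the upper bound in (a).

### A.2 Two laws that are hard to distinguish

Let $\mathcal C=\{K_G^{1/2}AK_W^{1/2}:\|A\|\le1\}$.

**Lemma 1.** *Suppose that $P\succeq K_Z$, $\Xi\in\mathcal C$ and $t>0$ satisfy*
$$\|P^{-1/2}(tP-\Xi)\Sigma^{-1/2}\|_F\le2. \tag{5}$$
*Put $\theta=(1-2\alpha)t/\{2(1+\kappa)\}$. Then $R_\alpha\ge\theta/2$. Moreover, under a Gaussian law in $\mathcal P$ with $X$ independent of $W$, every interval with coverage $1-\alpha$ has length at least $\theta$ with probability at least $0.4(1-2\alpha)$.*

*Proof.* Put $u=(1-2\alpha)/2$ and $\Sigma_X=(1+\kappa)P$. We define two centered Gaussian laws. In both, $\sigma=\tau$, $\operatorname{Var}G=K_G$ and $\operatorname{Var}Z=\Sigma_X-K_G\succeq K_Z$.

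- Under $Q_1$: $\beta=\theta$, $\operatorname{Var}W=K_W$ and $E[GW']=-u\Xi$.
- Under $Q_0$: $\beta=0$, $W$ is independent of $X$, and $\operatorname{Var}W=K_W-u^2\Xi'\Sigma_X^{-1}\Xi$.

Since $\Sigma_X\succeq K_G$, we have $\Xi'\Sigma_X^{-1}\Xi\preceq K_W$. Thus both laws exist and belong to $\mathcal P$.

Under both laws, $X\sim N(0,\Sigma_X)$ and
$$\operatorname{Var}(Y\mid X)=\Sigma-u^2\Xi'\Sigma_X^{-1}\Xi\succeq\tfrac34\Sigma.$$
The conditional mean of $Y$ is zero under $Q_0$ and $u(tP-\Xi)'\Sigma_X^{-1}X$ under $Q_1$. The Kullback–Leibler divergence between the two laws of $(X,Y)$ is therefore at most
$$\tfrac23u^2\,\|\Sigma_X^{-1/2}(tP-\Xi)\Sigma^{-1/2}\|_F^2\le\tfrac83u^2.$$
By Pinsker's inequality, their total variation distance is below $0.6(1-2\alpha)$.

An estimator with error below $\theta/2$, with probability $1-\alpha$ under both laws, would force this distance to be at least $1-2\alpha$. Hence $R_\alpha\ge\theta/2$. Likewise, under $Q_0$ a valid interval contains both $0$ and $\theta$ with probability at least $1-2\alpha-0.6(1-2\alpha)$. ∎

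### A.3 Duality

It remains to verify (5) for $t=\Delta^*/2$. Every $M\in\mathcal M$ satisfies $tJ(M)-B(M)<1/t$. Otherwise we would have $J(M)\ge t^{-2}$ and $B(M)\le tJ(M)$, so that $\Delta(M)\le t$.

We have $B(M)=\max_{\Xi\in\mathcal C}\langle M,\Xi\rangle$. Completing the square in the definition of $\mathcal M$ gives
$$\mathcal M=\{\tfrac12\Sigma^{-1/2}(I+U)\Sigma^{-1/2}:\|U\|\le1\}.$$
Both $\mathcal M$ and $\mathcal C$ are convex and compact. By the minimax theorem, some $\Xi\in\mathcal C$ satisfies $\max_{M\in\mathcal M}\langle M,tK_Z-\Xi\rangle<1/t$. With $H=\Sigma^{-1/2}(tK_Z-\Xi)\Sigma^{-1/2}$, this says
$$\operatorname{tr}H+\|H\|_*<2/t.$$

Take a polar decomposition $H=\Lambda O$, with $\Lambda\succeq0$ and $O$ orthogonal. Define
$$P=K_Z+t^{-1}\Sigma^{1/2}\Lambda\Sigma^{1/2},\qquad \tilde P=\Sigma^{-1/2}P\Sigma^{-1/2}.$$
Then $\Sigma^{-1/2}(tP-\Xi)\Sigma^{-1/2}=\Lambda(I+O)$. Also $\tilde P\succeq\Lambda/t$, so $\Lambda\tilde P^{-1}\Lambda\preceq t\Lambda$. The square of the norm in (5) is thus
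$$\operatorname{tr}\{(I+O)'\Lambda\tilde P^{-1}\Lambda(I+O)\}\le t\operatorname{tr}\{(I+O)'\Lambda(I+O)\}=2t(\|H\|_*+\operatorname{tr}H)<4.$$
Lemma 1 now gives the lower bound in (a), and part (c). ∎

## Appendix B: A Multiscale Representation

Let $\psi\ge0$ be smooth, even and supported in the ball of radius $1/2$. Scale it so that $\varphi=\psi*\psi$ has $\varphi(0)=1$. Then $0\le\varphi\le1$, and $\varphi(x)=0$ for $|x|\ge1$. Its Fourier transform $\hat\varphi$ is nonnegative, rapidly decreasing and bounded away from zero on the unit ball.

For $j\ge0$, put $h_j=2^{-j}$, and let $\Phi_j\succeq0$ have entries $\varphi\{(\mathbf s_i-\mathbf s_l)/h_j\}$. Since $\sum_jh_j^{2\nu+d}\hat\varphi(h_j\omega)\asymp(1+|\omega|)^{-2\nu-d}$, we have
$$K^{(\nu)}\asymp\sum_{j\ge0}h_j^{2\nu}\Phi_j \tag{6}$$
in the positive semidefinite order, for every design.

**Lemma 2.** *There is $c_0\in(0,1)$ such that the following hold for every design and $0<h\le1$.*

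*(a) Suppose the sites lie in disjoint cubes of side $O(h)$, and let $m>\nu$ be an integer. Let $\Pi$ project onto the orthogonal complement of the vectors that are polynomial of degree below $m$ on each cube. Then $\operatorname{tr}(\Pi K^{(\nu)})\lesssim nh^{2\nu}$.*

*(b) Consider groups of at least $q$ sites each, with diameters at most $c_0h$ and mutual distances at least $h$. Then $v'K^{(\nu)}v\gtrsim qh^{2\nu}|v|^2$ on the span of their indicator vectors.*

*(c) $\operatorname{tr}\{(K^{(\nu)})^{-1}\Phi_j\}\lesssim h_j^{-2\nu-d}$.*

*Proof.* (a) By (6), it suffices to consider a sum of independent fields with covariances $h_j^{2\nu}\varphi(\cdot/h_j)$. On each cube, subtract the Taylor polynomials of degree $m-1$ of the terms with $h_j\ge h$. The residual at each site has variance
$$\lesssim\sum_jh_j^{2\nu}\min\{1,(h/h_j)^{2m}\}\lesssim h^{2\nu}.$$

(b) Take $h_j\in(h/2,h]$. The entries of $\Phi_j$ vanish between groups and are at least $1/2$ within groups, if $c_0$ is small. Hence $v'\Phi_jv\ge q|v|^2/2$, and (6) applies.

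(c) Let $e_\omega=(e^{\mathrm i\omega'\mathbf s_l})_l$. The quantity $e_\omega^*(K^{(\nu)})^{-1}e_\omega$ is the smallest squared norm of an interpolant of $e_\omega$ in the reproducing kernel Hilbert space. That space is $H^{\nu+d/2}(\mathbb R^d)$, with an equivalent norm. One interpolant is $\chi(\mathbf s)e^{\mathrm i\omega'\mathbf s}$, for a fixed smooth cutoff $\chi$ equal to one on $[0,1]^d$. This gives the bound $O\{(1+|\omega|)^{2\nu+d}\}$. Now integrate against the spectral measure of $\varphi(\cdot/h_j)$. ∎

## Appendix C: Derivation of the Rates

### C.1 Lower bounds

Take $P=c_1\sum_jh_j^{2a}\Phi_j$, with $c_1$ so large that $P\succeq K_Z$. Suppose $P=P_1+P_2$, with both terms positive semidefinite. Since $P_2P^{-1}P_2\preceq P_2$, condition (5) holds with $\Xi=tP_1$ whenever
$$tP_1\in\mathcal C\quad\text{and}\quad t^2\operatorname{tr}(\Sigma^{-1}P_2)\le4. \tag{7}$$
Note that $\Xi\in\mathcal C$ if and only if $|x'\Xi y|^2\le(x'K_Gx)(y'K_Wy)$ for all $x,y$.

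First take $P_1=0$. Lemma 2(c) and $\Sigma\succeq\tau^2I$ give
$$\operatorname{tr}(\Sigma^{-1}P)\lesssim\sum_jh_j^{2a}\min(n,h_j^{-2b-d})\lesssim n^{p/(p+2a)}.$$
Hence
$$R_\alpha\gtrsim n^{-p/(2p+4a)}. \tag{8}$$

Next fix $h=h_{j_0}$. Let $\mathcal T$ be the set of sites that have another site at distance less than $h$. Let $I_0$ be the diagonal projection onto the remaining sites. For $j\ge j_0$, the matrix $\Phi_j-I_0$ is positive semidefinite and supported on $\mathcal T$. Set
$$P_2=c_1\sum_{j\ge j_0}h_j^{2a}(\Phi_j-I_0),\qquad P_1=P-P_2\succeq0.$$
Then $\operatorname{tr}(\Sigma^{-1}P_2)\lesssim|\mathcal T|h^{2a}$. We have $I_0\preceq\Phi_{j_0}$, and $h_j^{2a}\le h^{-r}h_j^{g+b}$ for $j\le j_0$. The Cauchy–Schwarz inequality and (6) therefore give
$$|x'P_1y|\lesssim h^{-r}\sum_{j\le j_0}h_j^{g+b}(x'\Phi_jx)^{1/2}(y'\Phi_jy)^{1/2}\lesssim h^{-r}(x'K_Gx)^{1/2}(y'K_Wy)^{1/2}.$$
By (7),
$$R_\alpha\gtrsim\min\{h^r,\ |\mathcal T|^{-1/2}h^{-a}\}. \tag{9}$$

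For any design, use $|\mathcal T|\le n$ and $h\asymp n^{-1/(2r+2a)}$ to get $R_\alpha\gtrsim n^{-r/(2r+2a)}$. Together with (8), this is the lower bound in (a).

The additional terms in (b) and (c) matter only if $\gamma<d/2$, and then $\rho=r$.

- For quasi-uniform designs, take $h\asymp n^{-1/d}$ below the minimum spacing. Then $\mathcal T$ is empty, and (9) gives $n^{-\rho/d}$.
- For random designs, $E|\mathcal T|\lesssim n^2h^d$. Markov's inequality and $h\asymp n^{-1/(\gamma+d/2)}$ give $n^{-\rho/(\gamma+d/2)}$.

For Remark 4, if $r\le0$ then $tP\in\mathcal C$ for a fixed $t>0$. If $p<0$, then $\operatorname{tr}(\Sigma^{-1}P)$ is bounded.

### C.2 Upper bounds

Suppose an $N$-dimensional subspace $F$, with projection $\Pi_F$, satisfies
$$v'K_Zv\gtrsim qh^{2a}|v|^2\ \ (v\in F),\qquad \operatorname{tr}(\Pi_FK^{(\nu)})\lesssim Nqh^{2\nu}\ \ (\nu=b,g). \tag{10}$$
At least half of the eigenvalues of $K_W$ compressed to $F$ are $O(qh^{2b})$. Let $\Pi$ project onto the corresponding eigenvectors, and choose $\lambda\asymp1+qh^{2b}$ with $\lambda\ge\|\Pi\Sigma\Pi\|$. Then $M=\Pi/\lambda$ belongs to $\mathcal M$, and
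$$J(M)\gtrsim Nqh^{2a}/\lambda,\qquad B(M)\le\|K_G^{1/2}\Pi\|_F\|\Pi K_W^{1/2}\|_F/\lambda\lesssim Nqh^{g+b}/\lambda.$$
By Theorem 1,
$$R_\alpha\lesssim h^r+h^{b-a}N^{-1/2}+h^{-a}(Nq)^{-1/2}. \tag{11}$$

We construct $F$ in three cases. Fix an integer $m>\max(b,g)$, and let $d_m$ be the dimension of the polynomials of degree below $m$. By *cells* we mean cubes of diameter $c_0h$ placed on a lattice of spacing $2h$ in $[0,1]^d$.

For random designs we use the negative association of multinomial counts (Joag-Dev and Proschan, 1983): increasing functions of disjoint sets of cell counts have nonpositive covariance. The number of such events that occur therefore has variance at most its mean. If the mean diverges, the number exceeds half its mean with probability tending to one.

*Quasi-uniform designs, and random designs with $\gamma\ge d/2$.* Let $h$ be a large multiple of $\max\{n^{-1/(2\gamma)},n^{-1/d}\}$. A fixed fraction of the cells contain at least $q\asymp nh^d$ sites each. For random designs this holds because each cell has at least half its expected count with probability at least $1/2$.

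Start from the span of the indicators of these groups. Intersect it with the orthogonal complement of the piecewise polynomials on cubes whose side is a large multiple of $h$. This removes at most half of the dimensions, so $N\asymp h^{-d}$ and $Nq\asymp n$. Lemma 2(a,b) gives (10), and (11) becomes
$$R_\alpha\lesssim h^\rho+h^{-a}n^{-1/2}\lesssim n^{-\rho/(2\gamma)}+n^{-\rho/d}.$$

*Clusters, with $\gamma<d/2$.* Let $h=n^{-1/(2\gamma)}$, which is $o(n^{-1/d})$. Arrange the sites in clusters of size $2d_m$, except possibly one smaller cluster. Use spacing $h$ and diameter $O(h)$ within clusters, and place the clusters on a grid. Let $F$ be the orthogonal complement of the clusterwise polynomials. Lemma 2 gives (10) with $q=1$ and $N\asymp n$. Then (11) is of order $n^{-\rho/(2\gamma)}$.

*Random designs with $\gamma<d/2$ and $b,g<1$.* Let $h=n^{-1/(\gamma+d/2)}$, so that $nh^d\to0$. Match neighboring cells into disjoint couples. Both cells of a couple are occupied with probability of order $(nh^d)^2$. Hence, with probability tending to one, we can select $N\asymp n^2h^d=h^{-2\gamma}$ such couples.

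Pick one site in each selected cell, and let $F$ be spanned by the differences within couples. Lemma 2 applied to the selected sites, with $m=1$, gives (10) with $q=1$. Then (11) is of order $h^\rho$. ∎

## Appendix D: Analysis of the Selection Rule

Let $\ell$ be a large multiple of $n^{-1/d}$ for quasi-uniform designs, and of $(\log n/n)^{1/d}$ for random designs. Every cube in $[0,1]^d$ of side $h\ge\ell$ contains $\asymp nh^d$ sites. For random designs this holds with probability tending to one, by Chernoff's bound and a union bound over dyadic cubes. Bounding row sums then gives
$$\|\Phi_j\|\lesssim n\max(h_j,\ell)^d. \tag{12}$$

### D.1 Principal splines and Matérn covariances

**Lemma 3.** *Let $0<\nu\le\bar\nu:=m-d/2$. For all sufficiently large $k\le\bar k$,*
$$\|\Pi_kK^{(\nu)}\Pi_k\|\lesssim nk^{-1-2\nu/d},\qquad \operatorname{tr}(\Pi_kK^{(\nu)})\asymp nk^{-2\nu/d}.$$

*Proof.* Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $\Omega$, with orthonormal eigenvectors $v_i$, and let $\Omega^+$ be its pseudo-inverse. We first bound the $\mu_i$ from below (compare Utreras, 1988).

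Partition $[0,1]^d$ into cubes of side $h\asymp k^{-1/d}$, so that the piecewise polynomials of degree below $m$ have dimension at most $k/2$. Let $\Pi$ project onto their orthogonal complement in $\mathbb R^n$. The Bramble–Hilbert lemma and Sobolev embedding give a piecewise polynomial $\pi_f$, linear in $f$, with $|f-\pi_f|\lesssim h^{\bar\nu}|f|_m$ at every site.

The splines interpolating $\mu_i^{-1/2}v_i$, for $\mu_i>0$, are orthonormal for $|\cdot|_m$. Applying Bessel's inequality to the functional $f\mapsto(f-\pi_f)(\mathbf s_l)$ and summing over the sites gives $\operatorname{tr}(\Pi\Omega^+)\lesssim nh^{2\bar\nu}$. By Ky Fan's principle,
$$\sum_{i>k}\mu_i^{-1}\lesssim nk^{-2\bar\nu/d}.$$
The same bound at $k/2$ yields $\mu_k^{-1}\lesssim nk^{-1-2\bar\nu/d}$.

The reproducing kernel Hilbert space for $K^{(\bar\nu)}$ is $H^m(\mathbb R^d)$. The vector $y$ of values of any function in its unit ball satisfies $y'\Omega y\lesssim1$. For $v\perp\ker\Omega$, it follows that
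$$v'K^{(\bar\nu)}v=\sup_y(v'y)^2\lesssim v'\Omega^+v.$$
This proves both upper bounds for $\nu=\bar\nu$. For smaller $\nu$, (6) gives
$$K^{(\nu)}\lesssim h^{2\nu-2\bar\nu}K^{(\bar\nu)}+\sum_{h_j<h}h_j^{2\nu}\Phi_j.$$
The upper bounds now follow from (12) and $\operatorname{tr}\Phi_j=n$.

For the lower bound, first let $k$ be at most a small multiple of $\ell^{-d}$. Apply Lemma 2(b) to $2k$ cells at a scale of order $k^{-1/d}$. This gives a $2k$-dimensional subspace on which $K^{(\nu)}\gtrsim nk^{-1-2\nu/d}$. It meets the range of $\Pi_k$ in dimension at least $k$, which proves the bound. The remaining case is a quasi-uniform design with $k\asymp n$. There, Lemma 2(b) with singleton groups gives $K^{(\nu)}\gtrsim n^{-2\nu/d}I$, and $\Pi_k$ has rank at least $n/2$. ∎

### D.2 Proof of Theorem 3(a)

Write
$$\hat\beta_k-\beta=e_k+\xi_k,\qquad e_k=X'\Pi_kW/D_k,\qquad \xi_k=X'\Pi_k\epsilon/D_k.$$
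Let $k^*$ be the largest element of $\mathcal K$ not exceeding $(n/L)^{d/(2\gamma)}$.

*The confounding terms.* Apply (4) to the model without $\epsilon$. Use $M=\Pi_k/\lambda_k$, where $\lambda_k\asymp nk^{-1-2b/d}$ bounds $\|\Pi_kK_W\Pi_k\|$. Lemma 3 gives $J(M)\gtrsim k^{p/d}$ and $B(M)/J(M)\lesssim k^{-r/d}$. Hence $\Delta(M)\lesssim k^{-\rho/d}$.

For $k\in\mathcal K$ with $k\ge k^*$, take $u=u_0(k^*/k)^{\rho/(3d)}$ in (4). These probabilities sum to $O(u_0)$. For small $u_0$, with probability at least $1-\alpha/3$,
$$\bar e:=\max_{k\ge k^*}|e_k|\lesssim(k^*)^{-\rho/d}.$$

*The noise terms.* Given $(X,W)$, the variable $(n-1)\hat\tau^2$ is stochastically at least $\sigma^2\chi^2_{n-1}$, and $\xi_k\sim N(0,\sigma^2/D_k)$. So $\hat\tau\ge\sigma/2$ with probability tending to one. Each $|\xi_k|$ exceeds $2\sigma\sqrt{L/D_k}$ with probability at most $2(\log n)^{-2}$, and $|\mathcal K|\le\log_2n$. Thus, with probability tending to one, $|\xi_k|\le w_k/2$ for all $k\in\mathcal K$.

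Furthermore, $E\hat\tau^2\le E|W+\epsilon|^2/(n-1)\lesssim1$. By (3) and Lemma 3, with probability at least $1-\alpha/3$,
$$w_{k^*}\lesssim\sqrt{L/n}\,(k^*)^{a/d}\le(L/n)^{\rho/(2\gamma)}.$$

*The selected estimator.* Work on the intersection of these events, and note that $w_k$ is nondecreasing in $k$.

If $\hat k\le k^*$, then $I_{\hat k}$ meets $I_{k^*}$. Hence $|\hat\beta_{\hat k}-\beta|\le\bar e+3w_{k^*}$.

If $\hat k>k^*$, then $I_{\hat k/2}$ is disjoint from some $I_l$ with $l\ge\hat k$, because pairwise intersecting intervals have a common point. Both indices are at least $k^*$, so
$$w_{\hat k/2}+w_l<|\hat\beta_{\hat k/2}-\hat\beta_l|\le2\bar e+(w_{\hat k/2}+w_l)/2.$$
Thus $w_{\hat k}\le w_l<4\bar e$, and $|\hat\beta_{\hat k}-\beta|\le3\bar e$.

Both cases give the stated bound. All constants used are bounded on compact sets of admissible $(a,b,g)$. ∎

### D.3 Proof of Theorem 3(b)

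On $[g_1,g_2]$ we have $\rho=r$ and $\gamma=b+g-a$. As $g$ varies, the logarithm of $(L/n)^{1/(2\gamma)}$ covers an interval of length of order $\log n$. We can therefore choose $N=\lceil\sqrt{\log n}\rceil$ values of $g$ for which this quantity equals $h_{j_1},\dots,h_{j_N}$, with $j_{l+1}-j_l\gtrsim\sqrt{\log n}$. For the $l$-th value, put
$$t_l=c_3h_{j_l}^{\rho}=c_3\sqrt{L/n}\;h_{j_l}^{-a}.$$

*The laws.* Let $x_j=2c_1h_j^{2a}$ and $y_j=c_2h_j^{2b}$. Here $c_1$ is as in Appendix C.1, $c_2$ is small, and $c_3$ is smaller still. Take independent $X_j\sim N(0,x_j\Phi_j)$ and $V_j\sim N(0,y_j\Phi_j)$. Set $X=\sum_jX_j$, $V=\sum_jV_j$ and $\sigma=\tau$.

Under $Q_0$, let $\beta=0$, $G=0$ and $W=V$. This law belongs to every class. Under $Q_l$, let
$$\beta=t_l,\qquad W=V-t_l\sum_{j\le j_l}X_j.$$

To check that $Q_l$ belongs to the $l$-th class, put $W_j=V_j-t_lX_j$ and $G_j=E[X_j\mid W_j]$ for $j\le j_l$. For these $j$ we have $t_l\le c_3h_j^r$, so
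$$\operatorname{Var}G_j\preceq\frac{t_l^2x_j^2}{y_j}\Phi_j\lesssim\frac{c_3^2}{c_2}h_j^{2g}\Phi_j,\qquad \operatorname{Var}W_j\lesssim(c_2+c_3^2)h_j^{2b}\Phi_j.$$
Let $G=\sum_{j\le j_l}G_j$. Then $Z=X-G$ is independent of $(G,W)$ and has covariance at least $\sum_jx_j\Phi_j/2\succeq K_Z$. By (6), conditions (A1)–(A3) hold.

*Their distance.* Reveal all the $X_j$, whose law is the same under every hypothesis. Given them, $Y\sim N(0,\Gamma)$ under $Q_0$ and $Y\sim N(t_lU_l,\Gamma)$ under $Q_l$, where
$$U_l=\sum_{j>j_l}X_j,\qquad \Gamma=\operatorname{Var}V+\tau^2I.$$
The conditional chi-square divergence of the mixture $N^{-1}\sum_lQ_l$ from $Q_0$ is
$$N^{-2}\sum_{l,k}e^{A_{lk}}-1,\qquad A_{lk}=t_lt_k\,U_l'\Gamma^{-1}U_k.$$

For $l\le k$,
$$EA_{lk}=t_lt_k\operatorname{tr}(\Gamma^{-1}\operatorname{Var}U_k)\lesssim c_3^2L\,(h_{j_k}/h_{j_l})^a.$$
This is at most $L/8$ when $l=k$, if $c_3$ is small. It is $o(1)$ uniformly when $l<k$.

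For centered jointly Gaussian vectors $\xi,\zeta$, Isserlis' formula gives $\operatorname{Var}(\xi'\zeta)\le2\operatorname{tr}(\operatorname{Var}\xi\operatorname{Var}\zeta)$. With (12), this yields
$$\operatorname{Var}A_{lk}\lesssim t_l^2t_k^2\,\|\operatorname{Var}U_l\|\operatorname{tr}(\operatorname{Var}U_k)\lesssim L^2\max(h_{j_l},\ell)^d,$$
which is polynomially small in $n$. By Chebyshev's inequality, all $N^2$ variables $A_{lk}$ are within $o(1)$ of their means with probability tending to one. On that event the divergence is at most $o(1)+(\log n)^{1/4}/N$, which tends to zero. Hence the total variation distance between $Q_0$ and the mixture tends to zero.

*Conclusion.* Suppose an estimator satisfied the bound in (b) with $c=c_3/3$. The event $\{|\hat\beta|\le\min_lt_l/3\}$ would have probability at least $1-\alpha$ under $Q_0$ and at most $\alpha$ under each $Q_l$. The total variation distance would then be at least $1-2\alpha$, a contradiction. ∎
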